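\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[From Monge-Amp\`ere to isometric immersions: a short proof]
{A short proof of the transfer of flexibility\\ from the Monge-Amp\`ere system\\ to isometric immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inauen and Lewicka showed that a convex integration stage for the Monge-Amp\`ere system produces a stage, and hence $\Cc^{1,\alpha}$ flexibility with the same exponent, for isometric immersions between H\"older continuous metrics in any dimension and codimension. We give a short, self-contained proof of both conclusions under the same hypotheses. The ambient metric is never regularized on the target. We average its values and first derivatives along the immersion, and every mollification error is then controlled by the fact that averaging commutes with affine maps.
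\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the theorem of Inauen and Lewicka \cite{IL}, by which convex integration for the Monge-Amp\`ere system carries over to isometric immersions with no loss in the H\"older exponent. Their result has two layers: an implication between two stage statements \cite[Theorem 4.1]{IL}, and the resulting approximation of strictly short immersions by isometric ones \cite[Theorem 7.2]{IL}. We prove both in their full generality. No lemma of \cite{IL} is used, and no convex integration result other than the hypothesis of these two theorems.

\subsection{Two PDE systems: (II) and (VK)}
Fix $d,k\geq 1$, bounded open sets $\omega\subset\R^d$ and $\Uu\subset\R^{d+k}$, and Riemannian metrics $g$ on $\bar\omega$ and $\bar g$ on $\bar\Uu$. A map $u:\bar\omega\to\Uu$ is an isometric immersion when:
\begin{equation}\tag{II}\label{II}
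u^*\bar g\doteq(\nabla u)^T(\bar g\circ u)\nabla u=g \quad\mbox{in }\bar\omega,
\end{equation}
and it is strictly short when $u^*\bar g<g$ in $\bar\omega$, as quadratic forms. The Monge-Amp\`ere system enters only through its weak form, the von K\'arm\'an system:
\begin{equation}\tag{VK}\label{VK}
\mathrm{VK}(v,w)\doteq\tfrac12(\nabla v)^T\nabla v+\sym\nabla w=A,
\qquad v:\omega\to\R^k,\quad w:\omega\to\R^d.
\end{equation}

\subsection{Main results and the method of proof}
A stage with exponents $J,S$ divides the defect by $\sigma^S$, at the price of multiplying the second derivatives by $\sigma^J$. The stages \eqref{STA0} for \eqref{VK} and \eqref{STAII} for \eqref{II} are stated in section \ref{sec_stages}. Theorem \ref{th_stage} says that:
$$\mbox{\eqref{STA0}}\Rightarrow\mbox{\eqref{STAII}},$$
with unchanged $J,S$. Theorem \ref{th_flex} says that, under \eqref{STA0} and for $g\in\Cc^{r,\beta}$, $\bar g\in\Cc^{\bar r,\bar\beta}$, each strictly short immersion of a smooth contractible domain is a uniform limit of $\Cc^{1,\alpha}$ solutions to \eqref{II}, whenever:
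\begin{equation}\label{range}
0<\alpha<\min\Big\{\frac{1}{1+2J/S},\frac{r+\beta}{2},\frac{\bar r+\bar\beta}{2}\Big\}.
\end{equation}

\noindent We keep the geometric idea of \cite{IL}: the displacements $v,w$ are added along a normal and a tangent frame, and the term linear in $v$ is handed over to \eqref{STA0}. The analysis around this idea is simplified in three places.

\begin{itemize}
\item[(i)] \emph{The stage.} In \cite{IL}, $\bar g$ is mollified on $\Uu$ and then composed with the mollified immersion. The higher derivatives of this composition are estimated case by case in $\bar r+\bar\beta$, the mollification error is split into five terms, and the frames need three further lemmas. We instead mollify the field $(\nabla u,N,\bar g\circ u)$ on $\omega$, where $N$ is a fixed transversal frame. The induced metric and both frames are \emph{fixed smooth functions} of this field, however rough $\bar g$ may be, so one estimate (Lemma \ref{lem_smooth}) covers all three. A Taylor formula (Lemma \ref{lem_taylor}), needed only in the supremum norm, leads back to $\bar g$. This is the main new point.
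\item[(ii)] \emph{The iteration.} Our stage constants do not involve the higher derivatives of the reference immersion. One fixed $\sigma$ then serves at all stages, and geometric sequences replace the doubly exponential ones of \cite[section 5]{IL}.
\item[(iii)] \emph{The pre-stage.} Since no rates are needed here, a classical corrugation with merely continuous data is enough. This avoids the $\Cc^1$ h-principle for \eqref{VK}, the subdivision of the defect into many equal parts and the second error expansion in \cite[section 6]{IL}.
\end{itemize}

\noindent As in \cite{IL}, \eqref{STA0} is the hypothesis of both theorems. Its verification, and its relation to other stages for \eqref{VK}, are treated in \cite[sections 8--10]{IL} and are not revisited here.

\subsection{Prior developments and sources of the arguments}
Flexibility of \eqref{II} in $\Cc^1$ is due to Nash \cite{Nash} and Kuiper \cite{Kuiper}; see \cite{Gromov} for Riemannian targets. For the Euclidean target, H\"older versions were obtained in codimension one in \cite{CDS,DIS,CHI,Inauen} and in higher codimension in \cite{Kallen,Lew2,LL}, among others. The corresponding theory for \eqref{VK} began with \cite{LP} and was extended to systems in \cite{Lew,CHIL}. Von K\'arm\'an corrugations were brought to \eqref{II} in \cite{CHI}, and \cite{IL} turned this into a general principle. We know of no proof of that principle other than the original one.

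\medskip

\noindent Several of our tools are borrowed. The last bound in Lemma \ref{lem_smooth} is a commutator estimate of Constantin--E--Titi type \cite{CET}. It appears for products, with derivatives, in \cite{CDS}, and for general nonlinearities in \cite{GMS,BGSTW}. Orthonormalizing a reference frame is also the basis of \cite[Lemma 3.6]{IL}. Iteration at a fixed ratio follows \cite{CDS}, and starting it at the reference immersion follows \cite{IL}. The pre-stage combines Nash's decomposition with Kuiper's corrugation, in the form given in \cite{CDS} and treated as a loop in the manner of \cite{Gromov}. For the Euclidean target, this route to the pre-stage was taken in \cite{DIS}.

\subsection{Organization of the paper}
Section \ref{sec_stages} states the two stages. Section \ref{sec_prelim} states two averaging lemmas, whose short proofs are in the Appendix. The stage is transferred in section \ref{sec_transfer} and iterated in section \ref{sec_iter}. Section \ref{sec_pre} supplies the first iterate, and section \ref{sec_flex} concludes.

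\section{Two stage formulations}\label{sec_stages}

Throughout, $J,S\geq1$ are integers, while $H_0\in\R^{d\times d}_{\sym}$ and $r_0\in(0,1)$ are fixed and depend only on $d$. A particular pair $H_0,r_0$ is chosen in \cite{IL}; our proofs work for any. The hypothesis introduced in \cite{IL} is the following.

\begin{equation}\tag{STA0}\label{STA0}
\left[\;\;\begin{minipage}{0.82\textwidth}
There are $\hat\delta\in(0,1)$, $\hat\sigma>1$, $L\in\mathbb N$ and $C$, determined by $d,k,J,S$, with this property. Let $\Omega\subset\R^d$ be a bounded smooth domain, let $A\in\Cc^L(\bar\Omega,\R^{d\times d}_{\sym})$ and $b^{pq}=b^{qp}\in\Cc^L(\bar\Omega,\R^k)$ for $p,q=1\ldots d$, and suppose that:
$$\begin{gathered}
0<\delta\leq\hat\delta,\qquad \lambda\delta^{1/2}\geq1,\qquad\sigma\geq\hat\sigma,\qquad \|A-\delta H_0\|_0\leq\frac{r_0}{2}\delta,\\
\|\nabla^mA\|_0\leq\lambda^m\delta\quad\mbox{for } m=1\ldots L,\\
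\|\nabla^mb^{pq}\|_0\leq\lambda^{m+1}\delta^{1/2}\quad\mbox{for } m=0\ldots L.
\end{gathered}$$
Then some $v\in\Cc^2(\bar\Omega,\R^k)$ and $w\in\Cc^2(\bar\Omega,\R^d)$ obey:
$$\begin{gathered}
\lambda\|v\|_0+\|\nabla v\|_0\leq C\delta^{1/2},\qquad \lambda\|w\|_0+\|\nabla w\|_0\leq C\delta,\\
\|\nabla^2v\|_0\leq C\lambda\sigma^J\delta^{1/2},\qquad\|\nabla^2w\|_0\leq C\lambda\sigma^J\delta,\\
\big\|A+[\langle b^{pq},v\rangle]_{pq}-\mathrm{VK}(v,w)\big\|_0\leq C\delta/\sigma^S.
\end{gathered}$$
\end{minipage}\;\;\right]
\end{equation}

\noindent Increasing $L$ preserves this statement, so we take $L\geq 1$.

\medskip

\noindent For the second stage, let $\omega$ be bounded, contractible and smooth. Fix $\tau_0\in(0,1)$ so small that the same is true of $\omega_\tau\doteq\omega+B_\tau(0)$ for all $0<\tau\leq2\tau_0$. Fix constants $\Lambda,\gamma>1$, a metric $\bar g\in\Cc^{\bar r,\bar\beta}(\bar\Uu)$ and a \emph{reference immersion} $\underline u\in\Cc^\infty(\bar\omega_{2\tau_0},\Uu)$, with:
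\begin{equation}\label{ref}
\Lambda^{-1}\Id_{d+k}\leq\bar g\leq\Lambda\,\Id_{d+k},\qquad
\gamma^{-1}\Id_d\leq(\nabla\underline u)^T\nabla\underline u\leq\gamma\,\Id_d.
\end{equation}
Over a compact contractible manifold with boundary, continuous vector bundles are trivial, and smooth ones are smoothly trivial \cite[Chapter 4]{Hirsch}. We may thus fix a smooth $N:\bar\omega_{2\tau_0}\to\R^{(d+k)\times k}$ with $(\nabla\underline u)^TN=0$ and $N^TN=\Id_k$. Put:
$$\rho\doteq\min\big\{\gamma^{-1/2},\tfrac12\dist(\underline u(\bar\omega_{2\tau_0}),\partial\Uu)\big\},\qquad s\doteq r+\beta,\qquad\bar s\doteq\bar r+\bar\beta.$$
Until section \ref{sec_flex} we assume $s,\bar s\in(0,2]$, written with $r,\bar r\in\{0,1\}$ and $\beta,\bar\beta\in(0,1]$.

\begin{equation}\tag{STA-II}\label{STAII}
\left[\;\;\begin{minipage}{0.82\textwidth}
There are $\underline\delta\in(0,1)$ and $\underline\sigma,C_1>1$ determined by $\gamma,\Lambda,d,k,J,S$, and $C_2>1$ determined by these and by $\bar s$, $\|\bar g\|_{\bar r,\bar\beta}$ and a positive lower bound on $\rho$, with this property. Let $\tau\in(0,\tau_0)$, $g\in\Cc^{r,\beta}(\bar\omega_{2\tau},\R^{d\times d}_{\sym})$, $u\in\Cc^2(\bar\omega_{2\tau},\Uu)$, and suppose that:
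$$\begin{gathered}
\delta\leq\underline\delta,\qquad\lambda\geq1/\tau,\qquad\lambda^{\bar s}\delta\geq1,\qquad\sigma\geq\underline\sigma,\qquad\sigma^{S+1}\delta^{1/2}\leq1,\\
\|u-\underline u\|_1\leq\frac\rho2,\qquad\|u\|_2\leq\lambda\delta^{1/2},\qquad\|g-\delta H_0-u^*\bar g\|_0\leq\frac{r_0}{3}\delta.
\end{gathered}$$
Then some $\tilde u\in\Cc^2(\bar\omega_\tau,\Uu)$ obeys, on $\bar\omega_\tau$:
$$\begin{gathered}
\|\tilde u-u\|_1\leq C_1\delta^{1/2},\qquad\|\tilde u\|_2\leq C_2\sigma^J\big(\lambda\delta^{1/2}+\|\nabla N\|_0\big),\\
\Big\|g-\frac{\delta}{\sigma^S}H_0-\tilde u^*\bar g\Big\|_0\leq\frac{r_0}{5}\frac{\delta}{\sigma^S}+\frac{[g]_s}{\lambda^s}+\frac{[\bar g]_{\bar s}}{\lambda^{\bar s}}.
\end{gathered}$$
\end{minipage}\;\;\right]
\end{equation}

\noindent Here $[g]_s$ is the $\beta$-H\"older seminorm of $\nabla^rg$, likewise for $\bar g$, and the data $g,\bar g,N$ are measured on their whole domains. This statement contains the stage of the same name in \cite{IL}, with the exponent $p=S+1$ obtained there. Indeed, the radius that plays the role of $\gamma^{-1/2}$ in \cite{IL} is smaller than $\gamma^{-1/2}$, as perturbations of that size must preserve the rank. Also $\lambda\delta^{1/2}\geq1$, so the factor $1+\|\nabla N\|_0$ can be absorbed in $C_2$, which in \cite{IL} may depend on $\underline u$. Since seminorms ignore additive constants, the refinement in \cite[Remark 4.2]{IL} is included too.

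\subsection{Notation}
Tensors carry the Euclidean norm, and $\|\cdot\|_m$, $\|\cdot\|_{m,\alpha}$ are the $\Cc^m$ and $\Cc^{m,\alpha}$ norms. Functions of these classes on a closed set are understood to extend to the whole space. We write $f_l=f*\phi_l$, where $\phi_l=l^{-d}\phi(\cdot/l)$ and $\phi\in\Cc_c^\infty(B_1)$ is a fixed nonnegative radial function on $\R^d$ with integral $1$. On a given set, $X=O(a)$ means $\|X\|_0\leq Ca$, and:
$$X=O_l(a)\quad\mbox{means}\quad\|\nabla^mX\|_0\leq Ca\,l^{-m}\quad\mbox{for }m=0\ldots L.$$
The Leibniz rule gives $O_l(a)\,O_l(a')=O_l(aa')$, and differentiating the kernel gives $f_l=O_l(\|f\|_0)$.

\section{Preliminary results}\label{sec_prelim}

Both lemmas below are proved by subtracting a Taylor polynomial. The first concerns a smooth function of a field with small oscillation.

\begin{lemma}\label{lem_smooth}
Let $\Phi$ be smooth near a compact subset $\Kk$ of a Euclidean space. There is $\kappa_0\in(0,1]$, depending only on $\Phi,\Kk$, for which the following is true. Let $\Omega\subset\R^d$ be open and bounded, and let $f$ be a continuous $\Kk$-valued field defined near $\bar\Omega+\bar B_l$, such that:
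$$|f(x')-f(x)|\leq\kappa\leq\kappa_0\quad\mbox{whenever }x\in\bar\Omega,\ |x'-x|\leq l.$$
Then on $\bar\Omega$, with constants depending only on $\Phi,\Kk,d,L$:
$$\Phi(f_l)=O_l(1),\qquad\nabla\big(\Phi(f_l)\big)=O_l(\kappa/l),\qquad(\Phi(f))_l-\Phi(f_l)=O_l(\kappa^2).$$
\end{lemma}

\noindent The second is a Taylor formula with averaged coefficients. For $h\in\Cc^{r,\beta}$, we set $h'\doteq\nabla h$ if $r=1$ and $h'\doteq0$ if $r=0$.

\begin{lemma}\label{lem_taylor}
\begin{itemize}
\item[(i)] If $h\in\Cc^{r,\beta}(\bar B_l(x))$, then $|h(x)-h_l(x)|\leq[h]_s\,l^s$.
\item[(ii)] If $u$ is $M$-Lipschitz on $\bar B_l(x)$, if $h\in\Cc^{r,\beta}(\bar B_{2Ml}(u(x)))$ and $|z|\leq Ml$, then:
$$\big|h(u_l(x)+z)-(h\circ u)_l(x)-(h'\circ u)_l(x)[z]\big|\leq3[h]_s(2Ml)^s.$$
\end{itemize}
\end{lemma}

\section{From stage (STA0) to stage (STA-II)}\label{sec_transfer}

The proof is an expansion of the new metric to second order in $\varepsilon=\delta^{1/2}$. The first order term vanishes by the choice of the frames, and \eqref{STA0} takes care of the second order term.

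\begin{theorem}\label{th_stage}
If \eqref{STA0} is valid for some $J,S\geq1$, then so is \eqref{STAII}, for the same $J,S$.
\end{theorem}

\begin{proof}
Take $\underline\delta=\hat\delta$. All constants $C$, including those in $O$ and $O_l$, depend only on $\gamma,\Lambda,d,k,J,S$. The mollified fields are estimated on $\bar\omega_\tau$.

\smallskip

{\bf 1. (The length scale)} Put $\varepsilon=\delta^{1/2}$ and $t=\min\{\bar s,1\}$. As $\lambda>1$ and $t\geq\bar s/2$, we have $\lambda^{-1}\leq\lambda^{-t}\leq\varepsilon<1$. For a constant $K\geq2$, define:
$$\frac1l=K\Big(\lambda+\frac{\|\nabla N\|_0}{\varepsilon}\Big),\qquad\vartheta=\frac{1+\|\bar g\|_{\bar r,\bar\beta}}{K^t}.$$
Then:
\begin{equation}\label{scale}
l\leq\frac{1}{K\lambda}\leq\frac{\min\{\tau,\varepsilon\}}{K},\qquad
l\,\|\nabla^2u\|_0+l\,\|\nabla N\|_0+l^t\|\bar g\|_{\bar r,\bar\beta}\leq\vartheta\varepsilon.
\end{equation}
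We will need finitely many conditions of the form $C\vartheta\leq1$ or $Cl\leq\rho$. No $C$ depends on $K$, so all of them hold for a large $K$, depending only on the quantities allowed for $C_2$.

Consider on $\bar\omega_{2\tau}$ the field:
$$f=(\nabla u,\,N,\,\bar g\circ u).$$
The square matrix $(\nabla\underline u\,|\,N)$ has singular values in $[\gamma^{-1/2},\gamma^{1/2}]$, and $|\nabla u-\nabla\underline u|\leq\frac12\gamma^{-1/2}$. So $f$ takes values in the compact set $\Kk$ of triples $(X,Y,Z)$ for which $(X\,|\,Y)$ has singular values in $[\frac12\gamma^{-1/2},2\gamma^{1/2}]$ and $Z$ is symmetric with eigenvalues in $[\Lambda^{-1},\Lambda]$. In particular $\|\nabla u\|_0\leq C$, so for $x\in\bar\omega_\tau$ we have $u(\bar B_l(x))\subset\bar B_\rho(u(x))\subset\Uu$. Now \eqref{scale} gives:
\begin{equation}\label{osc}
|f(x')-f(x)|\leq C\vartheta\varepsilon\quad\mbox{whenever }x\in\bar\omega_\tau,\ |x'-x|\leq l.
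\end{equation}

{\bf 2. (The averaged fields and the frames)} Define:
$$P=\nabla u_l,\qquad G=(\bar g\circ u)_l,\qquad\Gamma=(\bar g'\circ u)_l,\qquad T=P(P^TGP)^{-1},$$
so that $f_l=(P,N_l,G)$. Let $E$ consist of the last $k$ columns produced from $(P\,|\,N_l)$ by the Gram-Schmidt process in the scalar product $G$. Each of $P$, $G$, $T$, $E$ and $P^TGP$ equals $\Phi(f_l)$ for a fixed function $\Phi$, smooth on the neighbourhood $\{\det(X\,|\,Y)\neq0,\ Z>0\}$ of $\Kk$. By \eqref{osc}, Lemma \ref{lem_smooth} applies with $\kappa=C\vartheta\varepsilon$ once $\vartheta$ is small. Hence these fields are well defined and smooth, and:
\begin{gather}
P^TGE=0,\qquad E^TGE=\Id_k,\qquad P^TGT=\Id_d,\label{frames}\\
P,G,E,T=O_l(1),\qquad\nabla P,\nabla E,\nabla T,\Gamma=O_l(\varepsilon/l),\label{sizes}\\
(u^*\bar g)_l-P^TGP=O_l(\vartheta^2\delta).\label{comm}
\end{gather}
The bound on $\Gamma$ holds because either $\bar g'=0$, or else $t=1$ and $\|\bar g'\|_0\leq\varepsilon/l$ by \eqref{scale}.

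\smallskip

{\bf 3. (Application of \eqref{STA0})} For $y\in\R^k$, let $(\nabla E)y$ be the matrix with columns $(\partial_qE)y$. Define $A$ and $b^{pq}=b^{qp}$ by:
\begin{equation}\label{Ab}
\begin{split}
2A&=g_l-\frac{\delta}{\sigma^S}H_0-P^TGP,\\
-2[\langle b^{pq},y\rangle]_{pq}&=2\sym\big(P^TG(\nabla E)y\big)+P^T\Gamma[Ey]P\quad\mbox{for all }y\in\R^k.
\end{split}
\end{equation}
From \eqref{sizes} we get $b^{pq}=O_l(\varepsilon/l)$. Further:
$$2A-\delta H_0=(g-\delta H_0-u^*\bar g)_l+\big((u^*\bar g)_l-P^TGP\big)-\frac{\delta}{\sigma^S}H_0.$$
Thus \eqref{comm} yields $A=O_l(\delta)$ and, for small $\vartheta$ and large $\underline\sigma$:
$$\Big\|A-\frac\delta2H_0\Big\|_0\leq\Big(\frac{r_0}{3}+C\vartheta^2+\frac{|H_0|}{\underline\sigma}\Big)\frac\delta2\leq\frac{r_0}{2}\cdot\frac\delta2.$$
Recalling that $l\leq\varepsilon$, we may apply \eqref{STA0} on $\omega_\tau$ with $(\delta/2,\,C/l,\,C\sigma)$ in place of $(\delta,\lambda,\sigma)$. For $C$ large enough, this gives $v,w\in\Cc^2(\bar\omega_\tau)$ with:
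\begin{gather}
v/l,\,\nabla v=O(\varepsilon),\qquad w/l,\,\nabla w=O(\varepsilon^2),\qquad\nabla^2v,\,\nabla^2w=O(\sigma^J\varepsilon/l),\label{vw}\\
2\big\|A+[\langle b^{pq},v\rangle]_{pq}-\mathrm{VK}(v,w)\big\|_0\leq\frac{r_0}{10}\frac{\delta}{\sigma^S}.\label{vkerr}
\end{gather}

{\bf 4. (The new immersion and its defect)} Set:
$$\tilde u=u_l+Ev+Tw.$$
Since $\nabla u=O(1)$ and $z\doteq Ev+Tw=O(l)$, we can use Lemma \ref{lem_taylor}\,(ii) with $h=\bar g$ and $M=C$, provided that $2Ml\leq\rho$. This condition also ensures $\tilde u(x)\in\bar B_\rho(u(x))\subset\Uu$. By \eqref{sizes} and \eqref{vw}, both $\Gamma[Tw]$ and $(\nabla T)w$ are $O(\varepsilon^3)$. Writing $\mathcal E=\varepsilon^3+[\bar g]_{\bar s}\,l^{\bar s}$, we obtain:
$$\bar g\circ\tilde u=G+\underbrace{\Gamma[Ev]}_{O(\varepsilon^2)}+O(\mathcal E),\qquad
\nabla\tilde u=P+\underbrace{E\nabla v}_{O(\varepsilon)}+\underbrace{T\nabla w+(\nabla E)v}_{O(\varepsilon^2)}+O(\varepsilon^3).$$
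We multiply out, keep the terms of order at most two, and use \eqref{frames} and \eqref{Ab}:
\begin{equation*}
\begin{split}
\tilde u^*\bar g&=P^TGP+2\sym(P^TGE\nabla v)+(\nabla v)^TE^TGE\nabla v+2\sym(P^TGT\nabla w)\\
&\qquad+2\sym\big(P^TG(\nabla E)v\big)+P^T\Gamma[Ev]P+O(\mathcal E)\\
&=P^TGP+2\,\mathrm{VK}(v,w)-2[\langle b^{pq},v\rangle]_{pq}+O(\mathcal E).
\end{split}
\end{equation*}
Therefore:
$$g-\frac{\delta}{\sigma^S}H_0-\tilde u^*\bar g=(g-g_l)+2\big(A+[\langle b^{pq},v\rangle]_{pq}-\mathrm{VK}(v,w)\big)+O(\mathcal E).$$
The first term on the right is at most $[g]_s/\lambda^s$ by Lemma \ref{lem_taylor}\,(i), and the second is bounded in \eqref{vkerr}. Since $\varepsilon\leq\sigma^{-S-1}$ and $K^{-\bar s}\leq\vartheta$, the third is at most:
$$\frac{C}{\underline\sigma}\frac{\delta}{\sigma^S}+C\vartheta\frac{[\bar g]_{\bar s}}{\lambda^{\bar s}}\leq\frac{r_0}{10}\frac{\delta}{\sigma^S}+\frac{[\bar g]_{\bar s}}{\lambda^{\bar s}},$$
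for large $\underline\sigma$ and small $\vartheta$. The three bounds add up to the defect estimate in \eqref{STAII}.

\smallskip

{\bf 5. (Bounds on the derivatives)} We have $\tilde u-u=O(l)$ and $\nabla\tilde u-P=O(\varepsilon)$, while $P-\nabla u=O(\varepsilon)$ by \eqref{osc}. So $\|\tilde u-u\|_1\leq C\varepsilon$, which defines $C_1$. By \eqref{sizes} and \eqref{vw}, each term in the Leibniz expansion of $\nabla^2\tilde u=\nabla P+\nabla^2(Ev+Tw)$ is $O(\sigma^J\varepsilon/l)$. As $\|\tilde u\|_1\leq\lambda\varepsilon+C\varepsilon$, it follows that:
$$\|\tilde u\|_2\leq C\sigma^J\frac{\varepsilon}{l}=CK\sigma^J\big(\lambda\delta^{1/2}+\|\nabla N\|_0\big),$$
and we take $C_2=CK$.
\end{proof}

\section{Nash-Kuiper iteration at a fixed ratio}\label{sec_iter}

The constant $C_2$ sees $\underline u$ only through $\gamma$ and $\rho$. This lets us choose $\sigma$ first, then the size of the initial defect, then $\underline u$, and the initial frequency last.

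\begin{proposition}\label{prop_iter}
Assume \eqref{STAII}. Fix $\omega,\tau_0,\bar g,\Lambda,\gamma$ as in section \ref{sec_stages}, a metric $g\in\Cc^{r,\beta}(\bar\omega_{2\tau_0})$, a number $\rho_*>0$ and an exponent $\alpha$ as in \eqref{range}. There is $\delta_*>0$ with this property. If a reference immersion $\underline u$ satisfies \eqref{ref}, $\rho\geq\rho_*$ and:
$$\|g-\delta_0H_0-\underline u^*\bar g\|_0\leq\frac{r_0}{3}\delta_0\quad\mbox{for some }\delta_0\in(0,\delta_*],$$
then \eqref{II} has a solution $\bar u\in\Cc^{1,\alpha}(\bar\omega,\Uu)$ with $\|\bar u-\underline u\|_1\leq2C_1\delta_0^{1/2}$.
\end{proposition}

\begin{proof}
{\bf 1. (The parameters)} Pick $\theta>\alpha$ that still lies in the range \eqref{range}. Then $2\theta<\min\{s,\bar s\}$ and $\frac{S}{2\theta}-\frac S2>J$. Choose $\sigma\geq\max\{\underline\sigma,4\}$, and then $\delta_*\leq\underline\delta$, so that:
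$$\sigma^{\frac{S}{2\theta}-\frac S2}\geq2C_2\sigma^J,\qquad\sigma^{S+1}\delta_*^{1/2}\leq1,\qquad4C_1\delta_*^{1/2}\leq\rho_*.$$
Given $\underline u$ and $\delta_0$, set:
$$\delta_n=\delta_0\sigma^{-Sn},\qquad\lambda_n=\lambda_0\sigma^{\frac{Sn}{2\theta}},\qquad\tau_n=2^{-n}\tau_0.$$
The product $\lambda_n^{2\theta}\delta_n$ is independent of $n$, and:
\begin{equation}\label{growth}
\lambda_{n+1}\delta_{n+1}^{1/2}\geq2C_2\sigma^J\lambda_n\delta_n^{1/2},\qquad\lambda_{n+1}\geq2\lambda_n.
\end{equation}
For large $\lambda_0$, the following inequalities hold at $n=0$, and hence at every $n$:
\begin{equation}\label{large}
\lambda_n\geq\frac{1}{\tau_{n+1}},\qquad\lambda_n\delta_n^{1/2}\geq\|\underline u\|_2+\|\nabla N\|_0,\qquad
\frac{1+[g]_s+[\bar g]_{\bar s}}{\lambda_n^{2\theta}}\leq\frac{2r_0}{15}\delta_{n+1}.
\end{equation}
The last one also gives $\lambda_n^{\bar s}\delta_n\geq1$.

\smallskip

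{\bf 2. (Induction and convergence)} Starting with $u_0=\underline u$, we construct $u_n\in\Cc^2(\bar\omega_{\tau_n},\Uu)$ with:
$$\|u_n-\underline u\|_1\leq C_1\sum_{i<n}\delta_i^{1/2},\qquad\|u_n\|_2\leq\lambda_n\delta_n^{1/2},\qquad\|g-\delta_nH_0-u_n^*\bar g\|_0\leq\frac{r_0}{3}\delta_n.$$
The first bound is at most $2C_1\delta_0^{1/2}\leq\rho/2$. So \eqref{STAII} applies to $u_n$, with parameters $\tau_{n+1},\delta_n,\lambda_n,\sigma$. By \eqref{growth}, \eqref{large} and $\frac15+\frac2{15}=\frac13$, its output $u_{n+1}$ satisfies the three bounds at $n+1$. Interpolating between $\Cc^1(\bar\omega)$ and $\Cc^2(\bar\omega)$, we get with constants independent of $n$:
$$\|u_{n+1}-u_n\|_{1,\alpha}\leq C\delta_n^{\frac{1-\alpha}{2}}\big(\lambda_{n+1}\delta_{n+1}^{1/2}\big)^\alpha\leq C\sigma^{-\frac{Sn}{2}(1-\frac\alpha\theta)}.$$
This is summable, so $u_n\to\bar u$ in $\Cc^{1,\alpha}(\bar\omega)$. The limit satisfies $\|\bar u-\underline u\|_1\leq2C_1\delta_0^{1/2}\leq\rho/2$ and thus takes values in $\Uu$. It solves \eqref{II} because $\delta_n\to0$.
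\end{proof}

\section{Pre-stage for (II)}\label{sec_pre}

The reference immersion comes from the following qualitative statement.

\begin{proposition}\label{prop_pre}
Let $\Omega\subset\R^d$ be a bounded, contractible, smooth domain. Let $g$ and $\bar g$ be continuous metrics on $\bar\Omega$ and $\bar\Uu$, and let $u\in\Cc^1(\bar\Omega,\Uu)$ be a strictly short immersion. For each $\epsilon>0$ there is $\underline u\in\Cc^\infty(\bar\Omega,\Uu)$ with $\|\underline u-u\|_0\leq\epsilon$ and $\|g-\underline u^*\bar g\|_0\leq\epsilon$.
\end{proposition}

\begin{proof}
{\bf 1. (One rank-one term)} Let $u\in\Cc^1(\bar\Omega,\Uu)$ be any immersion, $a\geq0$ a continuous function and $\eta\in\R^d$ a unit vector. We claim that there are immersions $\tilde u\in\Cc^1(\bar\Omega,\Uu)$ making both $\|\tilde u-u\|_0$ and $\|\tilde u^*\bar g-u^*\bar g-a\,\eta\otimes\eta\|_0$ arbitrarily small.

In this step $P=\nabla u$ and $G=\bar g\circ u$, and lengths and angles in $\R^{d+k}$ refer to $G$. Let $\xi_0=P(P^TGP)^{-1}\eta$ and $\xi=\xi_0/|\xi_0|^2$, so that $P^TG\xi=|\xi|^2\eta$. The normal bundle is trivial, so there is a continuous normal field $\nu$ with $|\nu|=|\xi|$. Define continuous functions $R\geq1$ and $\chi\in[0,\pi)$ on $\bar\Omega$ by:
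$$R^2=1+\frac{a}{|\xi|^2},\qquad\frac{\sin\chi}{\chi}=\frac1R.$$
This is possible since $\sin\chi/\chi$ decreases strictly from $1$ to $0$ on $[0,\pi]$. The values of the $1$-periodic function $\psi(t)=1-4\dist(t,\mathbb Z)$ are uniformly distributed in $[-1,1]$. Hence the loop:
$$\zeta(x,t)=\big(R\cos(\chi\psi(t))-1\big)\xi+R\sin(\chi\psi(t))\,\nu$$
has mean zero in $t$. With $c=R\cos(\chi\psi)$, we have $P^TG\zeta=(c-1)|\xi|^2\eta$ and $|\zeta|^2=(R^2-2c+1)|\xi|^2$, so that:
\begin{equation}\label{loop}
(P+\zeta\otimes\eta)^TG(P+\zeta\otimes\eta)=P^TGP+(R^2-1)|\xi|^2\eta\otimes\eta=u^*\bar g+a\,\eta\otimes\eta.
\end{equation}
Approximate $\zeta$ uniformly by a smooth $\tilde\zeta$, $1$-periodic in $t$. After subtracting its mean, we may assume that $\tilde\zeta$ has mean zero in $t$ as well. Put:
$$\tilde u(x)=u(x)+\frac1\mu\int_0^{\mu\langle x,\eta\rangle}\tilde\zeta(x,t)\,\mathrm dt.$$
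The primitive of $\tilde\zeta$ is smooth and periodic. So, as $\mu\to\infty$, we have uniformly on $\bar\Omega$:
$$\tilde u\to u,\qquad\bar g\circ\tilde u\to G,\qquad\nabla\tilde u-P-\tilde\zeta(x,\mu\langle x,\eta\rangle)\otimes\eta\to0.$$
The claim follows from \eqref{loop}, on taking first $\tilde\zeta$ close to $\zeta$ and then $\mu$ large. The map $\tilde u$ is an immersion because the right hand side of \eqref{loop} is positive definite.

\smallskip

{\bf 2. (The whole defect)} Let $D=g-u^*\bar g>0$. Take a fine finite partition of unity $\{\varphi_i\}$ on $\bar\Omega$ and points $x_i\in\operatorname{supp}\varphi_i$, so that $\|D-\sum_i\varphi_iD(x_i)\|_0\leq\epsilon/2$. Diagonalizing each $D(x_i)$ turns this sum into a finite sum of terms $a\,\eta\otimes\eta$ as in step 1. We add them one at a time, with total errors below $\epsilon/2$. A sufficiently close smooth approximation in $\Cc^1$ of the last map is the required $\underline u$.
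\end{proof}

\section{Flexibility result for (II)}\label{sec_flex}

\begin{theorem}\label{th_flex}
Suppose that \eqref{STA0} is valid for some $J,S$. Let $\omega\subset\R^d$ be a bounded, contractible, smooth domain and $\Uu\subset\R^{d+k}$ a bounded open set. Let $g\in\Cc^{r,\beta}(\bar\omega)$ and $\bar g\in\Cc^{\bar r,\bar\beta}(\bar\Uu)$ be Riemannian metrics, where $r+\beta>0$ and $\bar r+\bar\beta>0$, and let $u\in\Cc^1(\bar\omega,\Uu)$ be a strictly short immersion. Then, given $\epsilon>0$ and $\alpha$ as in \eqref{range}, some $\bar u\in\Cc^{1,\alpha}(\bar\omega,\Uu)$ satisfies:
$$\|\bar u-u\|_0\leq\epsilon\qquad\mbox{and}\qquad\bar u^*\bar g=g\quad\mbox{in }\bar\omega.$$
\end{theorem}

\begin{proof}
We regard a metric of class $\Cc^{1,0}$ as $\Cc^{0,1}$, and one of class $\Cc^2$ or better as $\Cc^{1,1}$. This leaves \eqref{range} unchanged. Extend $g$ and $u$, and take $\tau_0$ as in section \ref{sec_stages}, so small that $u$ is a strictly short immersion of $\bar\omega_{2\tau_0}$ into $\Uu$. Choose $\Lambda>1$ such that the eigenvalues of both $g$ and $\bar g$ lie in $[\Lambda^{-1},\Lambda]$, and set:
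$$\gamma=2\Lambda^2,\qquad d_\Uu=\dist(u(\bar\omega_{2\tau_0}),\partial\Uu),\qquad\rho_*=\min\{\gamma^{-1/2},d_\Uu/4\}.$$
Theorem \ref{th_stage} and Proposition \ref{prop_iter} provide $C_1$ and $\delta_*$. Take $\delta_0\in(0,\delta_*]$ so small that:
$$4C_1\delta_0^{1/2}\leq\epsilon,\qquad(1+|H_0|)\delta_0\leq\frac{1}{2\Lambda},\qquad u^*\bar g<g-\delta_0H_0\quad\mbox{in }\bar\omega_{2\tau_0}.$$
Proposition \ref{prop_pre}, applied on $\omega_{2\tau_0}$ to the metric $g-\delta_0H_0$, gives a smooth $\underline u$ with:
$$\|\underline u-u\|_0\leq\tfrac12\min\{\epsilon,d_\Uu\},\qquad\|g-\delta_0H_0-\underline u^*\bar g\|_0\leq\frac{r_0}{3}\delta_0.$$
The first bound implies $\rho\geq\rho_*$. The second puts the eigenvalues of $\underline u^*\bar g$ in $[\frac{1}{2\Lambda},2\Lambda]$, which implies \eqref{ref}. Proposition \ref{prop_iter} now yields a solution $\bar u$, and $\|\bar u-u\|_0\leq2C_1\delta_0^{1/2}+\epsilon/2\leq\epsilon$.
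\end{proof}

\section*{Appendix: proofs of Lemmas \ref{lem_smooth} and \ref{lem_taylor}}

\begin{proof}[Proof of Lemma \ref{lem_smooth}]
Choose $\kappa_0\leq1$ so that the closed $\kappa_0$-neighbourhood of $\Kk$ lies in the open set where $\Phi$ is smooth. Fix $x\in\bar\Omega$. Convolving $f-f(x)$ with $\phi_l$ and its derivatives gives:
$$|f_l(x)-f(x)|\leq\kappa,\qquad|\nabla^mf_l(x)|\leq C\kappa\,l^{-m}\quad\mbox{for }m=1\ldots L+1.$$
By the chain rule, for the same $m$:
\begin{equation}\tag{A}\label{chain}
\big|\nabla^m\big(\Phi(f_l)\big)(x)\big|\leq Cl^{-m}\sum_{j=1}^m\kappa^j\,\big|(\nabla^j\Phi)(f_l(x))\big|.
\end{equation}
The first two assertions follow.

The difference $(\Phi(f))_l-\Phi(f_l)$ does not change when an affine function is subtracted from $\Phi$. To bound its derivatives at $x$, we may thus assume that $\Phi$ and $\nabla\Phi$ vanish at $f(x)$. Then $|\Phi|\leq C\kappa^2$ and $|\nabla\Phi|\leq C\kappa$ on $\bar B_\kappa(f(x))$. In particular $|\Phi(f)|\leq C\kappa^2$ on $\bar B_l(x)$, so the $m$-th derivatives of $(\Phi(f))_l$ at $x$ are at most $C\kappa^2l^{-m}$. The same holds for $\Phi(f_l)$, directly when $m=0$ and by \eqref{chain} when $m\geq1$.
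\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_taylor}]
Both expressions to be estimated are linear in $h$ and vanish on polynomials of degree at most $r$; in (i) this uses that $\phi$ is even. We may therefore subtract from $h$ its Taylor polynomial of degree $r$ at the centre of its ball. If that ball has radius $t$, then $|h|\leq[h]_s\,t^s$ and $|h'|\leq[h]_s\,t^{s-1}$ on it. With $t=l$, this gives (i). With $t=2Ml$, each of the three terms in (ii) is at most $[h]_s\,t^s$.
\end{proof}

\end{document}
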